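\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[sc]{titlesec}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{prop}[theorem]{\sc Proposition}
\newtheorem{coroll}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}

\title{\sc Lusztig's form, twisted quiver Hecke categories, and\\ uniqueness of the categorification of $U_q^+$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize
\begin{center}\parbox{4.5in}{{\sc Abstract.}
The non-degenerate monoidal categorifications of the positive half $U_q^+$ of a quantum group are classified, for any connected symmetrizable Cartan datum and over any field $\kk$. By a categorification we mean a graded monoidal category whose morphism spaces have the dimensions prescribed by Lusztig's bilinear form, and in whose Grothendieck group the divided squares exist and the Serre relations hold. No generating morphisms, relations, or adjoint functors are assumed.

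It is shown that any such category is a quiver Hecke (Khovanov--Lauda--Rouquier) category $\R(Q)$, with the tensor product twisted by a family of automorphisms. A complete set of invariants is found. For a simply laced tree with $r$ vertices, the categorifications are parametrised by $(\kk^\times)^{r+\binom r3}$, and for $\kk=\mathbb{C}$ each of them gives the canonical basis. An example shows that non-degeneracy cannot be omitted.}
\end{center}}

\section*{\sc Introduction}

\subsection{}
A monoidal category is in general far from being determined by its Grothendieck ring. The model of a positive result is the theorem of Kazhdan and Wenzl [KW]: a rigid semisimple category with the fusion rules of $SL_N$ is the representation category of a quantum group, up to a twist of the associator. The proof finds the Hecke algebra inside an unknown category, starting only from the dimensions of its morphism spaces.

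One categorical level higher, the quantum group itself becomes a Grothendieck ring. Khovanov and Lauda [KL1,2] and Rouquier [R1] constructed graded monoidal categories $\R(Q)$, depending on a matrix of polynomials $Q$, which categorify $U_q^+$. The graded dimensions of their morphism spaces are the values of Lusztig's form [L]. These categories are given by generators and relations, and the relations are the starting point of the 2-representation theory of Kac--Moody algebras.

\subsection{}
Our question is whether these relations are forced: {\it does $U_q^+$, with its bilinear form, have any other categorification?} We have not seen it recorded as a conjecture, and we know of no earlier answer to it.

There are other categorifications, of two kinds. The first kind is degenerate: a tensor product of non-zero morphisms may vanish (Example \ref{degenerate}). We exclude it by a torsion-freeness condition, see Definition \ref{def}. The second kind is obtained from $\R(Q)$ by replacing $f\otimes g$ with $f\otimes\gamma(g)$, where $\gamma$ is an automorphism depending on the weight of $f$. For $\mathfrak{sl}_2$ this turns the nil-Hecke relations into
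$$
\tau_1x_2=u\,x_1\tau_1+1,\qquad \tau_1\tau_2\tau_1=u\,\tau_2\tau_1\tau_2,\qquad u\in\kk^\times .
$$
Our main result, Theorem \ref{main}, is that nothing else occurs. Every non-degenerate categorification is isomorphic to a twisted category $\R(Q,u,\lambda)$. The twisting parameters $u,\lambda$ are invariants, and so is $Q$ up to rescaling. In particular, the endomorphism algebras are always the quiver Hecke algebras.

We treat the positive half only, and our interchange law has no signs. Thus the odd categorifications of [KKT] are outside the scope of the theorem.

\subsection{}
The uniqueness theorems for minimal categorifications in [CR], [R1] assume that the nil-Hecke or quiver Hecke relations hold, and so does the recognition theorem of [CL]. Elias [E] gives criteria for a presentation of Hecke type to have the expected size; there the shape of the presentation is given.

Two works are closer to ours. Lauda [La] explains, for $\mathfrak{sl}_2$, how the bilinear form leads one to the nil-Hecke relations. Cautis [C] constructs quiver Hecke actions from weaker data, for simply laced $\mathfrak g$ and in general modulo certain ``transient'' maps. He works in a 2-representation of the whole quantum group and uses the adjoint functors. These are not available in our setting, and we allow all symmetrizable types and all fields.

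The twist is a monoidal version of Zhang's twist of a graded algebra [Z]. The intertwiners of Section 3 are a standard tool for quiver Hecke algebras [R1]; here they have to be constructed before the relations are known. The computation in the Appendix is one with Demazure operators of a rank two realization, as in [EW].

\subsection{\sc Organisation of the paper}
In Section 1, we define categorifications, recall the categories $\R(Q)$, and introduce their twists.

In Section 2, we study words of length two in an arbitrary categorification. We find the dots and the crossings, and show that a crossing acts on the dots by some isomorphism of polynomial rings.

In Section 3, we prove that these isomorphisms satisfy the braid relations, and deduce a basis theorem.

In Section 4, we show that these isomorphisms permute the dots up to scalars. The Serre relations and the connectedness of the Dynkin diagram are used only here.

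In Section 5, we remove the scalars by a twist and prove the classification.

The Appendix contains the computation for three equal letters, which proves Proposition \ref{rankone}.

\section{\sc Quiver Hecke categories and their twists}

\subsection{\sc Categorifications}
Fix a field $\kk$ and a Cartan datum $(I,\cdot)$ in the sense of [L], with $I$ finite and with connected Dynkin diagram. Fix a total order on $I$. Put $q_i=q^{i\cdot i/2}$, and $c_{ij}=-2\,i\cdot j/i\cdot i$ for $i\ne j$.

We consider strict monoidal $\kk$-linear categories $\A$ with $\mathbb Z$-graded morphism spaces, whose objects are the words $\bi=i_1\dots i_n$ in $I$. The tensor product of words is concatenation. Composition and tensor product add degrees. An {\it isomorphism} of such categories is a degree-preserving linear strict monoidal isomorphism which is the identity on objects.

Denote by $K_0(\A)$ the split Grothendieck group of the category obtained from $\A$ by adding degree shifts, finite direct sums, and images of degree 0 idempotents. It is a $\mathbb Z[q^{\pm1}]$-module. An {\it $\A$-module} is a graded linear functor $M$ to graded vector spaces. If all $\dim_qM(\bi)$ lie in $\mathbb Z((q))$, then $[X]\mapsto\dim_qM(X)$ is a linear functional on $K_0(\A)$.

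For words $\bi,\bj$, let $S(\bi,\bj)$ be the set of permutations $w$ of the positions with $w\bi=\bj$. For such $w$, put
$$
\deg w=-\sum_{a<b,\ w(a)>w(b)}i_a\cdot i_b .
$$
Finally, put $P_\bi=\End(i_1)\otimes\dots\otimes\End(i_n)$. The tensor product maps this algebra to $\End(\bi)$.

\begin{defn}\label{def}
A category $\A$ as above is a {\it categorification of $U_q^+$} if the following two conditions hold.
\begin{itemize}
\item[(C1)] The graded dimensions are the values of Lusztig's form on monomials:
$$
\dim_q\Hom(\bi,\bj)=\prod_a(1-q^{i_a\cdot i_a})^{-1}\sum_{w\in S(\bi,\bj)}q^{\deg w}.
$$
\item[(C2)] In $K_0(\A)$, the class $[ii]$ is divisible by $q_i+q_i^{-1}$. For $i\neq j$ and $n=c_{ij}+1$, one has
$$
\sum_{a=0}^n(-1)^a{n\brack a}_{q_i}[i^{n-a}j\,i^a]=0.
$$
\end{itemize}
It is {\it non-degenerate} if in addition:
\begin{itemize}
\item[(C3)] For all $\bi,\bj$, composition with a non-zero element of $P_\bi$ is injective on $\Hom(\bi,\bj)$ and on $\Hom(\bj,\bi)$. For $i\ne j$, some composition $ij\to ji\to ij$ is non-zero.
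\end{itemize}
\end{defn}

\subsection{\sc Reminder on the categories $\R(Q)$}
Suppose we are given morphisms $\xi_i\in\End(i)$ and $\psi_{ij}\in\Hom(ij,ji)$. On any word we write $x_a$ for $\xi$ placed at position $a$, and $\tau_a$ for $\psi$ placed at positions $a,a+1$. A formula ``on $\bi$'' is an identity between morphisms with source $\bi$.

A matrix $Q$ of polynomials $Q_{ij}\in\kk[x,y]$ is {\it admissible} if $Q_{ii}=0$ and, for $i\ne j$:
\begin{itemize}
\item $Q_{ij}(x,y)=Q_{ji}(y,x)$;
\item $Q_{ij}$ is homogeneous of degree $-2\,i\cdot j$, where $\deg x=i\cdot i$ and $\deg y=j\cdot j$;
\item $Q_{ij}(x,0)\ne0$, that is, $x^{c_{ij}}$ occurs in $Q_{ij}$.
\end{itemize}
The category $\R(Q)$ is generated, as a monoidal category, by $\xi_i$ of degree $i\cdot i$ and $\psi_{ij}$ of degree $-i\cdot j$. The relations are
\begin{align}
&\tau_1x_2-x_1\tau_1=\delta_{ij},\qquad \tau_1x_1-x_2\tau_1=-\delta_{ij}&&\text{on }ij,\label{R1}\\
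&\tau_1^2=Q_{ij}(x_1,x_2)&&\text{on }ij,\label{R2}\\
&\tau_2\tau_1\tau_2-\tau_1\tau_2\tau_1=\delta_{ik}\,\frac{Q_{ij}(x_3,x_2)-Q_{ij}(x_1,x_2)}{x_3-x_1}&&\text{on }ijk.\label{R3}
\end{align}

Choose a reduced expression for each permutation $w$, and let $\tau_w$ be the corresponding product of the $\tau_a$. We use two facts from [KL1,2], [R1, Section 3], valid for admissible $Q$:
\begin{itemize}
\item the $\tau_w$, $w\in S(\bi,\bj)$, form a basis of $\Hom_{\R(Q)}(\bi,\bj)$ over $\kk[x_1,\dots,x_n]$, both on the left and on the right;
\item the category $\R(Q)$ satisfies (C2).
\end{itemize}
Hence $\R(Q)$ is a non-degenerate categorification.

\begin{lemma}\label{iso}
Let $Q,Q'$ be admissible. Let $a_i$ and $m_{ij},e_{ij}$ $(i<j)$ be non-zero scalars such that $Q_{ij}(a_ix,a_jy)=e_{ij}Q'_{ij}(x,y)$. Then
$$
\xi_i\mapsto a_i\xi_i,\quad\psi_{ii}\mapsto a_i^{-1}\psi_{ii},\quad\psi_{ij}\mapsto m_{ij}\psi_{ij},\quad\psi_{ji}\mapsto e_{ij}m_{ij}^{-1}\psi_{ji}\qquad(i<j)
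$$
is an isomorphism $\R(Q)\to\R(Q')$. Every isomorphism has this form.
\end{lemma}
\begin{proof}
The assignment respects \eqref{R1}--\eqref{R3}, by inspection. Conversely, each generator spans its graded component by (C1), so an isomorphism rescales the generators. The conditions on the scalars follow from \eqref{R1} and \eqref{R2}.
\end{proof}

\subsection{\sc Twists}\label{twists}
Let $\A$ be a categorification, and let $\gamma=(\gamma_k)_{k\in I}$ be commuting automorphisms of $\A$. Put $\gamma_\bi=\gamma_{i_1}\cdots\gamma_{i_n}$. By (C1), non-zero morphisms exist only between rearrangements of a word, and $\gamma_\bi$ does not change under rearrangement. Therefore
$$
f\otimes^\gamma g=f\otimes\gamma_\bi(g),\qquad f\in\Hom(\bi,\bj),
$$
is a new strict monoidal structure on the same linear category. We denote the result by $\A^\gamma$.

Conditions (C1)--(C3) are not affected by the twist. An automorphism of $\A$ commuting with all $\gamma_k$ is also an automorphism of $\A^\gamma$. If all the $\beta_k,\gamma_k$ commute, then $(\A^\gamma)^\beta=\A^{\beta\gamma}$.

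\begin{defn}
A {\it twisting datum} for $Q$ consists of non-zero scalars $u_{ki}$ $(k,i\in I)$ and $\lambda_{kij}$ $(k<i<j)$, such that $Q_{ij}(u_{ki}x,u_{kj}y)$ is proportional to $Q_{ij}(x,y)$ for all $i,j,k$.

Let $\gamma_k$ be the automorphism of $\R(Q)$ which multiplies $\xi_i$ by $u_{ki}$, multiplies $\psi_{ij}$ by $\lambda_{kij}$ if $k<i<j$, and fixes the other $\psi_{ij}$ with $i<j$. It exists and is unique by Lemma \ref{iso}. We set $\R(Q,u,\lambda)=\R(Q)^\gamma$.
\end{defn}

\begin{example}\label{degenerate}
Condition (C3) does not follow from (C1) and (C2). Let $I=\{i\}$. Let $V_n$ be the vector space with basis $S_n$, where $w$ has degree $\ell(w)\,i\cdot i$. Let $T_n=\kk[e_1,\dots,e_n]$, with $\deg e_m=m\,i\cdot i$ and with augmentation $\varepsilon$. Put $\End(i^n)=\End_\kk(V_n)\otimes T_n$.

Writing a permutation as a shuffle times an element of $S_a\times S_b$, we get associative embeddings $\iota\colon\End_\kk(V_a)\otimes\End_\kk(V_b)\to\End_\kk(V_{a+b})$. For $a,b>0$, define the tensor product of $f\otimes s$ and $g\otimes t$ to be $\varepsilon(s)\varepsilon(t)\,\iota(f\otimes g)\otimes1$.

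Condition (C1) follows from the identity $\sum_{w\in S_n}z^{\ell(w)}=\prod_{m\le n}(1-z^m)/(1-z)$. Condition (C2) holds because $\End(ii)$ is a graded $2\times2$ matrix algebra. However, $e_1\otimes1_i=0$.
\end{example}

\section{\sc Words of length two}
From now on, $\A$ is an arbitrary non-degenerate categorification.

\subsection{\sc The dots}
By (C3), $\End(i)$ has no zero divisors. So by (C1) it is a polynomial ring $\kk[\xi_i]$ with $\deg\xi_i=i\cdot i$. By (C3) again, $P_\bi=\kk[x_1,\dots,x_n]$ is a subalgebra of $\End(\bi)$.

Let $K_\bj$ be the fraction field of $P_\bj$, and put $H(\bi,\bj)=K_\bj\otimes_{P_\bj}\Hom(\bi,\bj)$. This space contains $\Hom(\bi,\bj)$, and $P_\bi$ acts on it from the right by $K_\bj$-linear operators.

\begin{lemma}\label{rank}
One has $\dim H(\bi,\bj)\le|S(\bi,\bj)|$. A family of homogeneous elements of $\Hom(\bi,\bj)$, of degrees $\deg w$, $w\in S(\bi,\bj)$, is a $P_\bj$-basis as soon as it is linearly independent. The same holds for $P_\bi$ acting on the right.
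\end{lemma}
\begin{proof}
Independent homogeneous elements of degrees $n_1,\dots,n_r$ span a free submodule, whose graded dimension is bounded by (C1). This gives $\sum_s q^{n_s}\le\sum_wq^{\deg w}$ for $0<q<1$, and we let $q\to1$. In the second statement, the submodule has the same graded dimension as the whole module.
\end{proof}

By (C1), the lowest graded component of $\Hom(ij,ji)$ has degree $-i\cdot j$ and dimension one. Choose a vector $\psi_{ij}$ spanning it. This defines $\tau_a$ on every word.

\subsection{\sc Two different letters}
Let $i\ne j$. By Lemma \ref{rank}, $\End(ij)=P_{ij}$, and $\psi_{ij}$ is a basis of $\Hom(ij,ji)$ on either side. So there is a graded algebra isomorphism $\sigma_{ij}\colon P_{ij}\to P_{ji}$ with
$$
\psi_{ij}f=\sigma_{ij}(f)\psi_{ij}.
$$
Put $Q_{ij}=\psi_{ji}\psi_{ij}\in P_{ij}$. It is non-zero by (C3). Moving a polynomial through $Q_{ij}$, and computing $\psi_{ij}\psi_{ji}\psi_{ij}$ in two ways, we get
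\begin{equation}\label{inv}
\sigma_{ji}=\sigma_{ij}^{-1},\qquad\sigma_{ij}(Q_{ij})=Q_{ji}.
\end{equation}
We put $\varphi_{ij}=\psi_{ij}$.

\subsection{\sc Two equal letters}
Write $\tau=\psi_{ii}$. For degree reasons, $\tau^2=0$. If $f+g\tau=0$ with $f,g\in P_{ii}$, then $f\tau=0$, whence $f=g=0$. By Lemma \ref{rank}, $1,\tau$ is a left basis of $\End(ii)$. Hence
$$
\tau f=\sigma(f)\tau+\partial(f),
$$
where $\sigma=\sigma_{ii}$ is a graded algebra endomorphism of $P_{ii}$, and $\partial(fg)=\sigma(f)\partial(g)+\partial(f)g$. On linear forms, $\partial$ takes values in $\kk$.

\begin{lemma}\label{refl}
The operator $\partial$ is non-zero on linear forms. There is a linear form $\alpha$ such that $\sigma(f)=f-\alpha\,\partial(f)$ for all $f$, and $\partial(\alpha)=2$. The element $\varphi_{ii}=1-\alpha\tau$ satisfies
$$
\varphi_{ii}f=\sigma(f)\varphi_{ii},\qquad\varphi_{ii}^2=1.
$$
\end{lemma}
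\begin{proof}
Suppose that $\partial$ vanishes on linear forms. Then $\partial=0$, so $P_{ii}\tau$ is a two-sided ideal, and $\End(ii)$ has a one-dimensional graded module. It gives a functional $K_0(\A)\to\mathbb Z[q^{\pm1}]$ equal to 1 on $[ii]$. This contradicts (C2).

Choose a linear form $g$ with $\partial(g)=1$, and put $\alpha=g-\sigma(g)$. The equality $\partial(fg)=\partial(gf)$ gives $f-\sigma(f)=\alpha\,\partial(f)$. Next,
$$
0=\tau^2g=(\partial(\sigma g)+1)\tau,
$$
so $\partial(\alpha)=2$. The two identities for $\varphi_{ii}$ follow by expanding.
\end{proof}

In particular $\sigma^2=1$. For a linear form $f$, one has $\partial(\sigma f)=-\partial(f)$, and therefore
\begin{equation}\label{right}
f\tau=\tau\sigma(f)+\partial(f).
\end{equation}
At this point $\sigma$ could be any reflection, or even the identity in characteristic 2. Words of length three remove this freedom.

\begin{prop}\label{rankone}
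There is a scalar $u_{ii}\neq 0$ such that
$$
\sigma_{ii}(x_2)=u_{ii}x_1,\qquad\sigma_{ii}(x_1)=u_{ii}^{-1}x_2,\qquad\partial(x_2)=-u_{ii}\,\partial(x_1)\ne0 .
$$
One has $\alpha=(x_2-u_{ii}x_1)/\partial(x_2)$, and $\tau_1\tau_2\tau_1=u_{ii}\,\tau_2\tau_1\tau_2$ on $iii$.
\end{prop}
The proof is given in the Appendix.

\section{\sc Intertwiners and the basis theorem}

\subsection{\sc The action of the symmetric group}
On a word $\bi$, write $\varphi_a$, $\sigma_a$, $\alpha_a$ for $\varphi$, $\sigma$, $\alpha$ placed at positions $a,a+1$. Then $\varphi_af=\sigma_a(f)\varphi_a$ for $f\in P_\bi$, and $\varphi_a^2$ is a non-zero element of $P_\bi$.

An {\it intertwiner} is a composition $\Phi\colon\bi\to\bj$ of the $\varphi_a$. It has an underlying permutation, and an isomorphism $\sigma_\Phi\colon P_\bi\to P_\bj$ such that $\Phi f=\sigma_\Phi(f)\Phi$. Composing $\Phi$ with the reversed composition, in either order, gives a non-zero polynomial. Thus, by (C3), intertwiners are non-zero and can be cancelled on both sides.

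\begin{prop}\label{groupoid}
The isomorphism $\sigma_\Phi$ depends only on the underlying permutation $w$. Intertwiners with the same $w$ are proportional over $K_\bj$. Choosing one intertwiner for each $w\in S(\bi,\bj)$, one gets a basis of $H(\bi,\bj)$.
\end{prop}
\begin{proof}
An intertwiner $\Phi$ is a common eigenvector of $P_\bi$ in $H(\bi,\bj)$, with eigenvalue $\sigma_\Phi$. Eigenvectors with different eigenvalues are independent. By Lemma \ref{rank}, there are at most $|S(\bi,\bj)|$ different isomorphisms $\sigma_\Phi$.

Let $\bi_0$ be the non-decreasing rearrangement of $\bi$. By Proposition \ref{rankone}, the $\sigma_a$ at equal adjacent letters of $\bi_0$ permute the variables up to scalars. They realise all permutations in $S(\bi_0,\bi_0)$. Passing through $\bi_0$, we see that there are exactly $|S(\bi,\bj)|$ isomorphisms $\sigma_\Phi$. So $H(\bi,\bj)$ is a direct sum of that many eigenlines, each spanned by an intertwiner.

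It remains to check that the $\sigma_a$ satisfy the relations of the symmetric group. Then $w\mapsto\sigma_w$ is well defined and surjective, hence bijective. The $\sigma_a$ are involutive, and distant ones commute. The braid relation on one word of length three implies it on all rearrangements of this word, by conjugation. There are three cases.
\begin{itemize}
\item For three different letters, there is only one isomorphism $\sigma_\Phi$ between two given words.
\item For $iii$, use the formulas of Proposition \ref{rankone}.
\item For $iij$ with $i\ne j$, the automorphisms $\sigma_\Phi$ of $P_{iij}$ are $1$ and $\sigma_1$. The automorphism $(\sigma_1\sigma_2)^{-1}\sigma_2(\sigma_1\sigma_2)$ is conjugate to the non-trivial automorphism $\sigma_2$ of $P_{jii}$. Hence it equals $\sigma_1$.
\end{itemize}
\end{proof}

\subsection{\sc The basis theorem}
\begin{prop}\label{basis}
For any choice of reduced expressions, the $\tau_w$, $w\in S(\bi,\bj)$, form a basis of $\Hom(\bi,\bj)$ as a left $P_\bj$-module and as a right $P_\bi$-module. In particular, $\A$ is generated by the $\xi_i$ and $\psi_{ij}$.
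\end{prop}
\begin{proof}
Let $F_\ell\subset H(\bi,\bj)$ be the span of the products of at most $\ell$ crossings $\tau_a$. Each $\varphi_a$ is either $\tau_a$ or $1-\alpha_a\tau_a$, and $\alpha_a\ne0$ by Proposition \ref{rankone}. Therefore a product of $\ell$ factors $\varphi_a$ is congruent modulo $F_{\ell-1}$ to a non-zero multiple of the same product of the $\tau_a$.

By induction, $F_\ell$ is spanned by the intertwiners with at most $\ell$ factors. By Proposition \ref{groupoid}, it is the sum of the eigenlines with $\ell(w)\le\ell$. Modulo $F_{\ell(w)-1}$, the element $\tau_w$ is a non-zero vector of the $w$-th line. So the $\tau_w$ are independent. As $\tau_w$ has degree $\deg w$, Lemma \ref{rank} applies. The argument on the right is the same.
\end{proof}

\section{\sc The crossings permute the dots}

\subsection{\sc A consequence of the Serre relations}
\begin{prop}\label{serre}
For $i\ne j$, the polynomial $Q_{ij}\in P_{ij}=\kk[x_1,x_2]$ is not divisible by $x_2$. Thus it contains the monomial $x_1^{c_{ij}}$.
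\end{prop}
\begin{proof}
Put $n=c_{ij}+1$ and $\bi=i^nj$. Let $J\subset\End(\bi)$ be the ideal spanned by the morphisms which factor through words other than $\bi$.

Let $\bj\ne\bi$ be the rearrangement with $j$ at position $a$. Every $w\in S(\bi,\bj)$ is $s_a\cdots s_n$ times an element of $S_n$, and the lengths add. By Proposition \ref{basis},
$$
\Hom(\bi,\bj)=\tau_a\cdots\tau_n\,\End(\bi),\qquad\Hom(\bj,\bi)=\End(\bi)\,\tau_n\cdots\tau_a .
$$
So $J$ is generated by the elements $\tau_n\cdots\tau_a\tau_a\cdots\tau_n$. Each of them has the form $\tau_nh\tau_n=\sigma_n(h)\,Q_{ij}(x_n,x_{n+1})$, with $h$ a polynomial.

Suppose that $x_2$ divides $Q_{ij}$. By Proposition \ref{basis}, $x_{n+1}$ is central in $\End(\bi)$ and generates a proper ideal. This ideal contains $J$. Then $\End(\bi)/J$ is a non-zero $\A$-module which vanishes on all words other than $\bi$. The corresponding functional on $K_0(\A)$ does not vanish on the Serre relation, contrary to (C2).
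\end{proof}

\subsection{\sc Moving one letter past two}
\begin{lemma}\label{three}
\begin{itemize}
\item[(1)] On a word of three different letters, $\tau_2\tau_1\tau_2$ and $\tau_1\tau_2\tau_1$ differ by a non-zero scalar factor.
\item[(2)] Let $i\ne j$. Put $\Theta=\tau_2\tau_1\colon ijj\to jji$ and $\Theta'=\tau_1\tau_2\colon jji\to ijj$. Then
$$
\Theta\varphi_2=\varphi_1\Theta,\qquad\Theta'\varphi_1=\varphi_2\Theta' .
$$
\end{itemize}
\end{lemma}
\begin{proof}
(1): both products are non-zero, and lie in the lowest graded component, which is one-dimensional.

(2): for the same reason, $\Theta\tau_2=\mu\,\tau_1\Theta$ with $\mu\in\kk^\times$. Hence
$$
\Theta\varphi_2=\Theta-\mu\,\sigma_\Theta(\alpha_2)\,\tau_1\Theta,\qquad\varphi_1\Theta=\Theta-\alpha_1\,\tau_1\Theta .
$$
These two intertwiners are proportional by Proposition \ref{groupoid}. The elements $\Theta$ and $\tau_1\Theta$ are independent by Proposition \ref{basis}. So the intertwiners are equal. The second identity is proved in the same way.
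\end{proof}

\begin{prop}\label{monomial}
There are non-zero scalars $u_{ij}$ such that, for all $i,j\in I$,
\begin{equation}\label{u}
\sigma_{ij}(x_2)=u_{ij}\,x_1,\qquad\sigma_{ij}(x_1)=u_{ji}^{-1}\,x_2 .
\end{equation}
\end{prop}
\begin{proof}
For $i=j$ this is Proposition \ref{rankone}. Let $i\ne j$. In this proof we name the variables by letters rather than by positions: $x$ belongs to $i$, and $y$ belongs to $j$. By homogeneity,
$$
\sigma_{ij}(x)=A(x,y)=a\,x+b\,y^{e},\qquad\sigma_{ij}(y)=B(x,y)=a'y+b'x^{e'} .
$$
Here $e=i\cdot i/j\cdot j$ and $e'=1/e$, and a term is absent if its exponent is not an integer. We have to show that $b=b'=0$. Then \eqref{u} follows from \eqref{inv}.

\medskip\noindent{\it Step 1: $bb'=0$.}
Denote the variables of $ijj$ and of $jji$ by $x,y_1,y_2$. The isomorphism $\sigma_\Theta$ sends $y_2$ to $B(x,y_2)$, and $y_1$ to $B(A(x,y_2),y_1)$. Apply the braid relation $\sigma_\Theta\sigma_2=\sigma_1\sigma_\Theta$ to $y_2$. We get
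$$
u_{jj}\,B(A(x,y_2),y_1)=B(x,u_{jj}y_1).
$$
The right-hand side does not involve $y_2$, so $bb'=0$. As $\sigma_{ij}$ is invertible, $aa'\ne0$.

Say that {\it $j$ moves $i$} if $b\ne0$. By \eqref{inv}, this holds if and only if $\sigma_{ji}(x)=\tilde a\,x+\tilde b\,y^e$ with $\tilde b\ne0$. It is enough to prove that no letter moves another one.

\medskip\noindent{\it Step 2: if $i\cdot j\ne0$, then $j$ does not move $i$.}
Suppose that it does. By Lemma \ref{three}(2), the polynomial
$$
G=\Theta'\Theta=Q_{ij}(x,y_1)\;Q_{ij}(\tilde a\,x+\tilde b\,y_1^e,\,y_2)\in P_{ijj}
$$
commutes with $\varphi_2$. So it is invariant under $\sigma_2$, which exchanges $y_1$ and $y_2$ up to scalars.

By Proposition \ref{serre}, over $\overline\kk$ the polynomial $Q_{ij}$ is a non-zero multiple of $\prod_\nu(x-\rho_\nu y^e)$, with $c_{ij}\ge1$ factors. The roots of $G$, as a polynomial in $x$, are therefore
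$$
\rho_\nu y_1^e\qquad\text{and}\qquad\tilde a^{-1}(\rho_\nu y_2^e-\tilde b\,y_1^e).
$$
None of them is a non-zero multiple of $y_2^e$. By invariance, none is a non-zero multiple of $y_1^e$. The roots of the first kind then show that all $\rho_\nu$ vanish. But then the roots of the second kind are non-zero multiples of $y_1^e$, a contradiction.

\medskip\noindent{\it Step 3: the general case.}
Suppose that $j$ moves some letter. Among the letters moved by $j$, choose $i$ closest to $j$ in the Dynkin diagram. By Step 2, the distance is at least 2. Let $k$ be a neighbour of $i$ which is closer to $j$. Then $k\ne j$, and $j$ does not move $k$. Denote the variable of $k$ by $z$.

Let $\Phi=\tau_2\tau_1\colon jik\to ikj$. Lemma \ref{three}(1), applied to $jik$ and to $jki$, shows that $\sigma_\Phi(Q_{ik}(x,z))$ is a scalar multiple of $Q_{ik}(x,z)$. In particular, it does not involve $y$.

On the other hand, $\sigma_\Phi(z)$ is a multiple of $z$. Also $\sigma_\Phi(x)=\tilde a\,x+\tilde b\,\sigma_{jk}(y)^e$, which has positive degree in $y$ by Step 1. By Proposition \ref{serre}, $Q_{ik}$ has positive degree in $x$. So $\sigma_\Phi(Q_{ik})$ does involve $y$, a contradiction.
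\end{proof}

\begin{prop}\label{kappa}
On every word of length three, $\varphi_2\varphi_1\varphi_2=\kappa\,\varphi_1\varphi_2\varphi_1$ with $\kappa\in\kk^\times$. One has $\kappa=1$ if two adjacent letters are equal. If all $u_{ij}$ equal $1$, then $\kappa=1$ also on the words $jij$.
\end{prop}
\begin{proof}
By Proposition \ref{groupoid}, the identity holds with a non-zero rational function $\kappa$. The words of three different letters, and the words $ijj$, $jji$, are covered by Lemma \ref{three}.

On $iii$, let $\omega\ne0$ be an endomorphism of the lowest degree. Then $\tau_a\omega=0$, so $\varphi_a\omega=\omega$. Hence $\kappa=1$.

Consider $jij$ with $i\ne j$. Put $Q^{(a)}=\tau_a^2\in P_{jij}$, and let $w_0$ be the longest element of $S_3$. Compose the identity $\Theta\varphi_2=\varphi_1\Theta$ with $\tau_1$ on the right and with $\tau_2$ on the left. This gives
$$
Q^{(2)}\,\varphi_1\varphi_2\varphi_1=\varphi_2\varphi_1\varphi_2\,Q^{(1)},\qquad\text{so}\qquad\kappa=Q^{(2)}/\sigma_{w_0}(Q^{(1)}).
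$$
By Proposition \ref{monomial}, this ratio lies in $\kk(x_2,x_3)$. The identity $\Theta'\varphi_1=\varphi_2\Theta'$ gives in the same way $\kappa\in\kk(x_1,x_2)$. Thus $\kappa\in\kk(x_2)$. Being homogeneous of degree 0, it is a scalar.

If all $u_{ij}$ equal 1, then $\sigma_{w_0}(Q^{(1)})=Q_{ji}(x_3,x_2)=Q_{ij}(x_2,x_3)=Q^{(2)}$, by \eqref{inv}.
\end{proof}

\section{\sc Untwisting and the classification}

\subsection{\sc Automorphisms of $\A$}
Each $\xi_i$ and $\psi_{ij}$ spans its graded component, and together they generate $\A$. Hence every automorphism of $\A$ rescales them, and any two automorphisms commute. An automorphism is determined by its scalars on the $\xi_i$ and on the $\psi_{ij}$ with $i<j$, because $\partial\ne0$ and $Q_{ij}\ne0$. For the same reason of dimension, the $u_{ij}$ do not depend on the choice of generators.

\begin{lemma}\label{scale}
Given non-zero scalars $m_{ij}$ $(i<j)$, there is an automorphism of $\A$ which fixes all $\xi_i$ and multiplies $\psi_{ij}$ by $m_{ij}$ for $i<j$.
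\end{lemma}
\begin{proof}
Let $m(\bi)$ be the product of the $m_{i_b i_a}$ over all $a<b$ with $i_a>i_b$. Multiply $\Hom(\bi,\bj)$ by $m(\bj)/m(\bi)$. This is a functor. It is monoidal, because $m(\bi\bi')/m(\bi)m(\bi')$ does not change under rearrangements of $\bi$ and of $\bi'$.
\end{proof}

The next automorphism is obtained by moving a letter across a word.

\begin{prop}\label{pass}
For each $k\in I$, there is a unique automorphism $\beta_k$ of $\A$ such that $\beta_k(\xi_i)=u_{ki}\xi_i$ for all $i$, and $\beta_k(\psi_{ij})=\psi_{ij}$ for $i<j$.
\end{prop}
\begin{proof}
For a word $\bi$ of length $n$, put $\Phi_\bi=\varphi_n\cdots\varphi_1\colon k\bi\to\bi k$. Given $f\colon\bi\to\bj$, consider the equation
\begin{equation}\label{conj}
\Phi_\bj\,(1_k\otimes f)=(\pi(f)\otimes1_k)\,\Phi_\bi .
\end{equation}
It has at most one solution $\pi(f)$. Indeed, $\Phi_\bi$ can be cancelled, and $-\otimes1_k$ is injective by Proposition \ref{basis}.

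The morphisms $f$ for which a solution exists are closed under linear combinations and compositions. They are closed under tensor products as well, since $\Phi_{\bi\bi'}=(1_\bi\otimes\Phi_{\bi'})(\Phi_\bi\otimes1_{\bi'})$. The map $\pi$ respects these operations. We solve \eqref{conj} for the generators.
\begin{itemize}
\item By \eqref{u}, $\pi(\xi_i)=u_{ki}\xi_i$.
\item For $i\ne j$, Proposition \ref{kappa} gives $\pi(\psi_{ij})=\kappa\,\psi_{ij}$, with the scalar $\kappa$ of the word $kij$.
\item For $\Phi=\Phi_{ii}$, Proposition \ref{kappa} gives $\Phi\varphi_2=\varphi_1\Phi$, that is, $\Phi\alpha_2\tau_2=\alpha_1\tau_1\Phi$. By \eqref{u}, $\Phi\alpha_2=u_{ki}\alpha_1\Phi$. Cancelling $\alpha_1$, we get $\pi(\psi_{ii})=u_{ki}^{-1}\psi_{ii}$.
\end{itemize}
So $\pi$ is defined everywhere, and it is an automorphism. Composing it with a suitable automorphism from Lemma \ref{scale}, we obtain $\beta_k$.
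\end{proof}

\subsection{\sc The untwisted case}
Suppose that all $u_{ij}$ equal 1. For $k<i<j$, define $\lambda_{kij}\in\kk^\times$ by
\begin{equation}\label{lambda}
\tau_2\tau_1\tau_2=\lambda_{kij}\,\tau_1\tau_2\tau_1\qquad\text{on }kij .
\end{equation}
These scalars exist by Lemma \ref{three}(1), and do not depend on the choice of generators.

\begin{prop}\label{untwisted}
If all $u_{ij}$ and all $\lambda_{kij}$ equal $1$, then $\A\simeq\R(Q)$ for an admissible $Q$.
\end{prop}
\begin{proof}
Now each $\sigma_a$ is the transposition of $x_a$ and $x_{a+1}$. Rescale $\psi_{ii}$ so that $\partial(x_2)=1$. By Proposition \ref{rankone}, $\partial(x_1)=-1$ and $\alpha=x_2-x_1$. Thus \eqref{R1} and \eqref{R2} hold, with $Q_{ii}=0$. The matrix $Q$ is admissible by \eqref{inv} and Proposition \ref{serre}. We check \eqref{R3}, in four cases.

{\it The word $iii$.} This is Proposition \ref{rankone}.

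{\it The words $ijj$ and $jji$.} Substitute $\varphi=1-\alpha\tau$ in Lemma \ref{three}(2). Since $\Theta\alpha_2=\alpha_1\Theta$ and $\Theta'\alpha_1=\alpha_2\Theta'$, we can cancel $\alpha$. We get $\Theta\tau_2=\tau_1\Theta$ and $\Theta'\tau_1=\tau_2\Theta'$.

{\it The word $iji$.} Here
\begin{align*}
\varphi_1\varphi_2\varphi_1&=Q_{ij}(x_1,x_2)-(x_3-x_1)\,\tau_1\tau_2\tau_1,\\
\varphi_2\varphi_1\varphi_2&=Q_{ij}(x_3,x_2)-(x_3-x_1)\,\tau_2\tau_1\tau_2 .
\end{align*}
These are equal by Proposition \ref{kappa}. Cancelling $x_3-x_1$ gives \eqref{R3}.

{\it Three different letters.} The relation holds on the increasing words, by assumption. Suppose that it holds on $ijk$. Then on this word
$$
(\tau_2\tau_1\tau_2)\tau_1=\tau_2^2\tau_1\tau_2=Q_{ij}(x_2,x_3)\tau_1\tau_2=\tau_1\tau_2\,Q_{ij}(x_1,x_2)=(\tau_1\tau_2\tau_1)\tau_1 .
$$
Cancelling $\tau_1$, we get the relation on $jik$. In the same way we get it on $ikj$, and hence on all rearrangements.

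We have obtained a monoidal functor $\R(Q)\to\A$. By Proposition \ref{basis}, it takes a basis of each morphism space to a basis.
\end{proof}

\subsection{\sc The classification}
\begin{theorem}\label{main}
Let $(I,\cdot)$ be a Cartan datum with finite connected Dynkin diagram, and let $\kk$ be a field.
\begin{itemize}
\item[(1)] The categories $\R(Q,u,\lambda)$, with $Q$ admissible and $(u,\lambda)$ a twisting datum, are non-degenerate categorifications of $U_q^+$.
\item[(2)] Every non-degenerate categorification of $U_q^+$ is isomorphic to one of them.
\item[(3)] One has $\R(Q,u,\lambda)\simeq\R(Q',u',\lambda')$ if and only if $u=u'$, $\lambda=\lambda'$, and there are non-zero scalars $a_i,e_{ij}$ such that $Q_{ij}(a_ix,a_jy)=e_{ij}Q'_{ij}(x,y)$ for all $i<j$.
\end{itemize}
\end{theorem}
\begin{proof}
(1) was observed in Section \ref{twists}.

(2): we first compute the effect of a twist by automorphisms $\gamma_k$. The twist does not change $x_1$ and $\tau_1$. On a word which begins with $k$, it replaces $x_2$ and $\tau_2$ by the images of the corresponding generators under $\gamma_k$. This has two consequences.
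\begin{itemize}
\item[(a)] If $\gamma_k(\xi_i)=v_{ki}\xi_i$, then the twist multiplies $u_{ki}$ by $v_{ki}$.
\item[(b)] Suppose that all $u_{ij}$ equal 1 and that the $\gamma_k$ fix all $\xi_i$. Suppose that $\gamma_k$ multiplies $\psi_{ij}$ by $\mu_{kij}$ if $k<i<j$, and fixes the other $\psi_{ij}$ with $i<j$. Then the twist multiplies $\lambda_{kij}$ by $\mu_{kij}$.
\end{itemize}
To see (b), note that the three factors $\tau_2$ in \eqref{lambda} are applied to the words $kij$, $jki$ and $ikj$. Only the first one is rescaled, and it stands on the left-hand side.

Let $\A$ be a non-degenerate categorification, with the scalars $u$ of Proposition \ref{monomial}. Let $\beta_k$ be as in Proposition \ref{pass}. By (a), the non-degenerate categorification $\A'=\A^{\beta^{-1}}$ has all $u_{ij}$ equal to 1. Let $\lambda$ be its scalars \eqref{lambda}. By Lemma \ref{scale}, it has automorphisms $\beta'_k$ as in (b), with $\mu=\lambda$. By (b) and Proposition \ref{untwisted}, $\A''=(\A')^{\beta'^{-1}}$ is isomorphic to some $\R(Q)$.

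The $\gamma_k=\beta_k\beta'_k$ are automorphisms of $\A''$, and $\A=(\A'')^\gamma$. By Lemma \ref{iso}, $(u,\lambda)$ is a twisting datum for $Q$, and $\gamma$ is the family which defines $\R(Q,u,\lambda)$.

(3): the construction in (2) involves no choices, so it commutes with isomorphisms. By (a) and (b), when applied to $\R(Q,u,\lambda)$ it returns $u$, $\lambda$ and $\R(Q)$. Hence an isomorphism forces $u=u'$, $\lambda=\lambda'$ and $\R(Q)\simeq\R(Q')$, and Lemma \ref{iso} applies. Conversely, an isomorphism from Lemma \ref{iso} rescales the generators. So it intertwines the two families $\gamma$, and is an isomorphism of the twisted categories.
\end{proof}

Recall the following theorem of [VV] and [R2]. Let the Cartan datum be simply laced, with an oriented Dynkin diagram. Let $\kk=\mathbb C$, and let $Q_{ij}=x-y$ for each edge $i\to j$ and $Q_{ij}=1$ for non-adjacent $i\neq j$. Then the map sending monomials to the classes of words identifies Lusztig's integral form of $U_q^+$ with $K_0(\R(Q))$. It identifies the canonical basis with the classes of indecomposable objects, up to shift.

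\begin{coroll}
Let the Dynkin diagram be a simply laced tree with $r$ vertices, for example of type $A$, $D$ or $E$. Then the isomorphism classes of non-degenerate categorifications of $U_q^+$ are in bijection with $(\kk^\times)^{r+\binom r3}$. For $\kk=\mathbb C$, the indecomposable objects of the idempotent completion of each of them give the canonical basis, up to shift.
\end{coroll}
\begin{proof}
For adjacent $i,j$, an admissible $Q_{ij}$ is a linear form with two non-zero coefficients. For non-adjacent $i\ne j$, it is a non-zero constant. Choosing the $a_i$ successively along the tree, we can rescale any admissible $Q$ to the matrix above.

The condition on a twisting datum says that $u_{ki}=u_{kj}$ for adjacent $i,j$. So $u_{ki}$ depends only on $k$. This leaves $r$ parameters $u$ and $\binom r3$ parameters $\lambda$. The last statement holds because a twist does not change the underlying linear category.
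\end{proof}

\appendix
\section{\sc A proof of Proposition \ref{rankone}}
We measure degrees in units of $i\cdot i$. By (C1), $\End(iii)$ vanishes in degrees below $-3$, has dimension 1 in degree $-3$, and has dimension 5 in degree $-2$.

Put $p=\partial(x_1)$, $r=\partial(x_2)$, and write $\alpha=\alpha'x_1+\alpha''x_2$. By Lemma \ref{refl},
\begin{equation}\label{sum}
(p,r)\ne(0,0),\qquad p\alpha'+r\alpha''=2 .
\end{equation}
On the linear forms in $x_1,x_2,x_3$, the functionals $\partial_1,\partial_2$ have coordinates $(p,r,0)$ and $(0,p,r)$. So they are independent. Choose linear forms $f_1,f_2$ with $\partial_a(f_b)=\delta_{ab}$, and a linear form $l\ne0$ killed by $\partial_1$ and $\partial_2$. Put
$$
a=\partial_1(\alpha_2)=r\alpha',\qquad z=\partial_1(\alpha_2)\,\partial_2(\alpha_1)=(p\alpha')(r\alpha'').
$$
From $\sigma_b(f)=f-\partial_b(f)\alpha_b$ we get, on linear forms,
$$
\partial_1\sigma_2\sigma_1=(z-1)\partial_1-a\,\partial_2,\qquad\partial_1\sigma_2\sigma_1\sigma_2=(z-1)\partial_1+a(2-z)\partial_2 .
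$$

For degree reasons, $\tau_1\tau_2\tau_1\tau_2=0$. Move a linear form $f$ from the right through this product, using $\tau_b^2=0$. We get
$$
\partial_2(f)\,\tau_1\tau_2\tau_1+\partial_1(\sigma_2\sigma_1\sigma_2f)\,\tau_2\tau_1\tau_2=0 .
$$
Taking $f=f_1$ and $f=f_2$, we find
\begin{equation}\label{two}
(z-1)\,\tau_2\tau_1\tau_2=0,\qquad\tau_1\tau_2\tau_1=a(z-2)\,\tau_2\tau_1\tau_2 .
\end{equation}

\begin{lemma}
One has $z=1$.
\end{lemma}
\begin{proof}
Suppose that $z\ne1$. By \eqref{two}, $\tau_1\tau_2\tau_1=0$. Moving $f$ through this product gives
$$
\partial_1(f)\,\tau_1\tau_2+\partial_1(\sigma_2\sigma_1f)\,\tau_2\tau_1=0 .
$$
Hence $a\,\tau_2\tau_1=0$ and $\tau_1\tau_2=(1-z)\tau_2\tau_1$. The identities
$$
\tau_1f_1-\sigma_1(f_1)\tau_1=1,\qquad\tau_2\tau_1f_2-\sigma_2(f_2)\tau_2\tau_1=\tau_1
$$
show that $\tau_2\tau_1\ne0$. So $a=0$ and $z=0$. The element $\eta=\tau_1\tau_2=\tau_2\tau_1$ is then non-zero, and $\tau_b\eta=\eta\tau_b=0$ for $b=1,2$.

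Let $\omega$ span the component of degree $-3$. Then $\tau_b\omega=\omega\tau_b=0$. Consider the linear map
$$
L(y)=(\tau_1y,\ \tau_2y,\ y\tau_1,\ y\tau_2)
$$
from the component of degree $-2$ to $(\kk\omega)^4$. For a linear form $f$, using \eqref{right},
$$
L(f\omega)=(\partial_1f,\partial_2f,0,0)\,\omega,\qquad L(\omega f)=(0,0,\partial_1f,\partial_2f)\,\omega .
$$
So $L$ is surjective, and its kernel is one-dimensional. The kernel contains $\eta$, $l\omega$ and $\omega l$, and the last two are non-zero by (C3). Therefore $\eta$ is a scalar multiple both of $l\omega$ and of $\omega l$.

It follows that $\eta f_1f_2\eta$ is a multiple of $l\,(\omega f_1f_2\omega)\,l$. This is zero, because $\omega f_1f_2\omega$ has degree $-4$. On the other hand, $\tau_2$ commutes with $f_1$, so
$$
\eta f_1f_2\eta=\tau_1f_1\,\tau_2f_2\,\eta=\tau_1f_1\,\eta=\eta\ne0 .
$$
This is a contradiction.
\end{proof}

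By the Lemma and \eqref{sum}, the scalars $p\alpha'$ and $r\alpha''$ have sum 2 and product 1. So both equal 1. Thus $p$ and $r$ are non-zero, and $\alpha=x_1/p+x_2/r$. Put $u_{ii}=-r/p$. Then
$$
\sigma(x_2)=x_2-r\alpha=u_{ii}x_1,\qquad\sigma(x_1)=x_1-p\alpha=u_{ii}^{-1}x_2,\qquad\alpha=(x_2-u_{ii}x_1)/r .
$$
Finally, $a=r/p=-u_{ii}$, and \eqref{two} becomes $\tau_1\tau_2\tau_1=u_{ii}\,\tau_2\tau_1\tau_2$.\qed

\begin{thebibliography}{KKT}
{\footnotesize
\bibitem[C]{C} S.~Cautis, Rigidity in higher representation theory, arXiv:1409.0827

\bibitem[CL]{CL} S.~Cautis, A.~Lauda, Implicit structure in 2-representations of quantum groups, {\it Selecta Math.} {\bf 21} (2015), 201--244

\bibitem[CR]{CR} J.~Chuang, R.~Rouquier, Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification, {\it Ann. of Math.} {\bf 167} (2008), 245--298

\bibitem[E]{E} B.~Elias, A diamond lemma for Hecke-type algebras, {\it Trans. Amer. Math. Soc.} {\bf 375} (2022), 1883--1915

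\bibitem[EW]{EW} B.~Elias, G.~Williamson, Soergel calculus, {\it Represent. Theory} {\bf 20} (2016), 295--374

\bibitem[KKT]{KKT} S.-J.~Kang, M.~Kashiwara, S.~Tsuchioka, Quiver Hecke superalgebras, {\it J. reine angew. Math.} {\bf 711} (2016), 1--54

\bibitem[KL1]{KL1} M.~Khovanov, A.~Lauda, A diagrammatic approach to categorification of quantum groups I, {\it Represent. Theory} {\bf 13} (2009), 309--347

\bibitem[KL2]{KL2} M.~Khovanov, A.~Lauda, A diagrammatic approach to categorification of quantum groups II, {\it Trans. Amer. Math. Soc.} {\bf 363} (2011), 2685--2700

\bibitem[KW]{KW} D.~Kazhdan, H.~Wenzl, Reconstructing monoidal categories, {\it Adv. Soviet Math.} {\bf 16}, Part 2 (1993), 111--136

\bibitem[L]{L} G.~Lusztig, {\it Introduction to quantum groups}, Progress in Mathematics 110, Birkh\"auser, 1993

\bibitem[La]{La} A.~Lauda, An introduction to diagrammatic algebra and categorified quantum $\mathfrak{sl}_2$, {\it Bull. Inst. Math. Acad. Sin.} {\bf 7} (2012), 165--270

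\bibitem[R1]{R1} R.~Rouquier, 2-Kac--Moody algebras, arXiv:0812.5023

\bibitem[R2]{R2} R.~Rouquier, Quiver Hecke algebras and 2-Lie algebras, {\it Algebra Colloq.} {\bf 19} (2012), 359--410

\bibitem[VV]{VV} M.~Varagnolo, E.~Vasserot, Canonical bases and KLR-algebras, {\it J. reine angew. Math.} {\bf 659} (2011), 67--100

\bibitem[Z]{Z} J.J.~Zhang, Twisted graded algebras and equivalences of graded categories, {\it Proc. London Math. Soc.} {\bf 72} (1996), 281--311
}
\end{thebibliography}
\end{document}
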